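# Classical networks, invasive observations and the $N$-box paradox

Claude

*Autonomous unpublished manuscript*

**Abstract.** A classical ball can mimic the three-box paradox only if it is affected by the inspection of boxes it does not occupy. We determine how large this effect can be for any number $N$ of boxes. The probability of diverting a ball that was not found never needs to exceed $2/(3\sqrt3)$, and this constant is optimal. For observations that leave the final statistics unchanged the bound is $(N-2)/[4(N-1)]$, attained for every even $N$. We also construct a paradox with such undetectable observations, exact retrodictions and a post-selection probability close to $2/\pi$. In it, a ball responding to fewer than a constant times $N/\ln^5N$ boxes does essentially no better than a coin toss.

## 1. Introduction

The three-box paradox of Aharonov and Vaidman [1] describes a pre- and post-selected particle which, by the Aharonov–Bergmann–Lebowitz (ABL) rule [2], is sure to be found in whichever of two boxes is opened. Sokolovski, Puerto Giménez and Sala Mayato [3] analysed it using Feynman paths. They showed that a classical ball reproduces its statistics only if opening one box alters the routes leaving the others.

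The need for such a disturbance has been much discussed [4–9]. Maroney [7] stressed that the three-box observations are undetectable in the final statistics, unlike those of earlier classical analogues [4,5]. Blasiak and Borsuk [8] identified the causal links a model must contain. Kanjilal, Wagner and Galvão [9] related $N$-box paradoxes with undetectable observations to coherence. Hance, Matsushita and Hofmann [10] showed that the gain in output probabilities caused by blocking one path, which bounds the disturbance from below, is at most $1/3$.

Other work concerns the number of sites a classical carrier must consult. Horvat, Dakić and Maisriml [11] studied single-particle statistics which require all $N$ sites, by a margin that vanishes for large $N$. Fourier sampling requires of order $N$ sites even at a small constant error [12,13]. There, however, the intervention changes the final statistics, so the undetectability of the three-box case is lost.

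In this paper we replace the impossibility result of Ref. [3] by three quantitative statements. Let $D$ be the least probability with which a classical model must divert a ball that was *not* found. Let the *range* of a model be the number of boxes whose inspection the ball can respond to in one run. Both are defined precisely in Section 2.

**(I)** (*General bound.*) Every box problem has $D\le 2/(3\sqrt3)\approx0.385$. No smaller constant is valid for all $N$.

**(II)** (*Bound for undetectable observations.*) If the observations are undetectable and $N\ge2$, then
$$D\le\frac{N-2}{4(N-1)}.$$
For every even $N$, equality holds in a problem where every final state determines the intermediate result.

**(III)** (*Range.*) For every $\epsilon>0$ there is $c>0$ such that, for all large $N$, some $N$-box problem has the following properties:

- All observations are undetectable.
- Post-selection into a fixed set of final states succeeds with probability at least $2/\pi-\epsilon$.
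- For each observation and each state in this set, one meter reading has ABL probability exactly $1$. We call this reading *allowed* and the other *forbidden*.
- For every classical network of range at most $cN/\ln^5N$, there is an observation for which
$$\Pr[\text{post-selected, allowed reading}]\le\Pr[\text{post-selected, forbidden reading}]+\epsilon. \tag{1}$$

Range $N$ always suffices, so the range in (III) is optimal up to the logarithmic factor.

Section 2 introduces the networks. Section 3 proves the upper bounds in (I) and (II), and Section 4 shows that they are sharp. Section 5 explains why (III) needs many final states, and Section 6 proves it. Section 7 gives our conclusions.

## 2. Observations, virtual paths and classical networks

A particle with zero Hamiltonian is prepared in a state $|i\rangle$. It occupies box $|n\rangle$, $n=1,\dots,N$, with probability $p(n)=|\langle n|i\rangle|^2$. The final measurement has orthogonal projectors $Q_z$. Without an intermediate observation, its outcome $z$ has probability $r(z)=\|Q_z|i\rangle\|^2$.

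An *observation* is a set $T$ of boxes coupled to a single meter, which measures $P_T=\sum_{n\in T}|n\rangle\langle n|$. The meter separates the paths through $T$ from the rest and preserves interference within each class. The joint probabilities of its reading and the final outcome are
$$w_T(1,z)=\|Q_zP_T|i\rangle\|^2,\qquad w_T(0,z)=\|Q_z(1-P_T)|i\rangle\|^2. \tag{2}$$
Conditioning on $z$ gives the ABL rule. A *box problem* consists of $|i\rangle$, the $Q_z$ and a family of observations which includes $T=\emptyset$. We write $p_T=\sum_{n\notin T}p(n)$ for the probability of a null reading.

Following Ref. [7], we call $T$ *undetectable* if $w_T(0,z)+w_T(1,z)=r(z)$ for all $z$. The cross term between the two classes of paths then vanishes, so that
$$w_T(1,z)=\sum_{n\in T}K(n,z),\qquad w_T(0,z)=\sum_{n\notin T}K(n,z), \tag{3}$$
where $K(n,z)=\mathrm{Re}\,\langle i|Q_z|n\rangle\langle n|i\rangle$ is the real part of the Kirkwood–Dirac distribution.

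A *classical network* is specified by a random variable $\lambda$, independent of $T$. It fixes the ball's box $n$ and its destination $z_T$ under each observation. The reading is $1_T(n)$. The network *mimics* the problem if $(1_T(n),z_T)$ has distribution $w_T$ for every $T$ in the family. We define
$$\delta_T=\Pr[n\notin T,\ z_T\ne z_\emptyset],\qquad D=\inf\max_T\delta_T, \tag{4}$$
with the infimum taken over all mimicking networks.

A network has *range* $k$ if, for each $\lambda$, the destination is determined by testing at most $k$ boxes for membership of $T$. The ball's own box is tested first, and later choices may depend on $\lambda$ and on earlier answers. The local models of Ref. [3] have range 1.

We will use the following construction. Draw $(n,z_\emptyset)$ from a distribution $q(n,z)$ with marginals $p$ and $r$. For each $T$ and each reading, correct the distribution of destinations to $w_T$ by moving only the surplus probability. This network mimics the problem, and
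$$\delta_T(q)=\frac12\sum_z\Big|w_T(0,z)-\sum_{n\notin T}q(n,z)\Big|. \tag{5}$$

Take, for example, the three-box case, with observations $\{1\}$ and $\{2\}$ and final outcomes $f$ and not-$f$. A ball with $z_\emptyset=f$ is missed by at least one observation and must then be diverted. Hence $\delta_{\{1\}}+\delta_{\{2\}}\ge1/9$. The choice $q(1,f)=q(2,f)=1/18$ in Eq. (5) shows that $D=1/18$.

## 3. Feynman's probabilities vs. the least invasive network

To obtain the bound in (I), take $q(n,z)=p(n)r(z)$. Then $\delta_T/p_T$ is the total variation distance between the final statistics of $|i\rangle$ and those of $(1-P_T)|i\rangle/\sqrt{p_T}$. It cannot exceed the trace distance $\sqrt{1-p_T}$ between these states. Thus
$$\delta_T\le p_T\sqrt{1-p_T}\le\frac{2}{3\sqrt3}. \tag{6}$$

Now let the observations be undetectable. We omit boxes and outcomes of zero probability. We also omit observations with $p_T=0$ or $1$, for which Eq. (5) gives zero. In the real space $L^2(p)$ put
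$$x_T=1-1_T-p_T,\qquad \|x_T\|^2=p_T(1-p_T)\le\tfrac14,\qquad \hat x_T=x_T/\|x_T\|.$$
Let $d$ be the dimension of the span of the $x_T$. They have zero mean, so $d\le N-1$. If $d=0$ then $D=0$. For $d\ge1$ we will prove
$$D\le\frac{d-1}{4d}, \tag{7}$$
which implies the bound in (II).

Define $(\Gamma x)(z)=\sum_nK(n,z)x(n)/r(z)$. With $\hat X=\sum_nx(n)|n\rangle\langle n|$, the Cauchy–Schwarz inequality gives
$$r(z)\,(\Gamma x)(z)^2\le\|Q_z\hat X|i\rangle\|^2 .$$
Summing over $z$ shows that $\Gamma$ is a contraction from $L^2(p)$ to $L^2(r)$. By Eq. (3),
$$(\Gamma x_T)(z)=w_T(0,z)/r(z)-p_T .$$
Both $x_T$ and $\Gamma x_T$ therefore have zero mean and take values in $[-p_T,1-p_T]$. It follows that
$$q_T(n,z)=p(n)r(z)\left[1+\frac{x_T(n)\,(\Gamma x_T)(z)}{p_T(1-p_T)}\right] \tag{8}$$
is non-negative and has marginals $p$ and $r$.

Let $\omega_T$ be any probability distribution on the observations. Put $q=\sum_T\omega_Tq_T$, and let $R$ be the $\omega$-average of the orthogonal projectors onto the vectors $\hat x_T$. Equation (8) gives
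$$\sum_{n\notin T}q(n,z)=r(z)\,[\,p_T+(\Gamma Rx_T)(z)\,].$$
Inserting this into Eq. (5), we find
$$\delta_T(q)=\tfrac12\|\Gamma(1-R)x_T\|_{L^1(r)}\le\tfrac14\|(1-R)\hat x_T\|,$$
and hence
$$\sum_T\omega_T\,\delta_T(q)\le\tfrac14\big[\mathrm{tr}\,R(1-R)^2\big]^{1/2}. \tag{9}$$

The operator $R$ is positive, has unit trace and acts on a space of dimension $d$. For $d=1$ the right-hand side vanishes. For $d\ge2$, the function $t(1-t)^2$ minus its tangent at $t=1/d$ equals
$$(t-1/d)^2\,(t+2/d-2),$$
which is non-positive on $[0,1]$. Summing over the $d$ eigenvalues of $R$ gives $\mathrm{tr}\,R(1-R)^2\le(1-1/d)^2$.

Finally, $\sum_T\omega_T\delta_T(q)$ is continuous, linear in $\omega$ and convex in $q$, and both variables range over compact convex sets. By the minimax theorem, a single $q$ satisfies $\delta_T(q)\le(d-1)/(4d)$ for all $T$. This proves Eq. (7).

## 4. The $N$-box case

Let $N$ be even, and choose
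$$|i\rangle=N^{-1/2}\sum_n|n\rangle,\qquad |f_z\rangle=\big(2|i\rangle\langle i|-1\big)|z\rangle,\quad z=1,\dots,N. \tag{10}$$
The final basis is the image of the boxes under Grover's reflection [14], and $r(z)=1/N$. Allow every observation with $|T|=N/2$. Then
$$\langle f_z|P_T|i\rangle=\frac{1-1_T(z)}{\sqrt N},\qquad \langle f_z|(1-P_T)|i\rangle=\frac{1_T(z)}{\sqrt N}. \tag{11}$$
Every observation is undetectable, and the particle is always found in the half which does not contain box $z$. As in the retrodiction problem of Ref. [15], no run has to be discarded.

Consider any mimicking network. If $T$ contains neither $n$ nor $z_\emptyset$, the reading is null and Eq. (11) forces $z_T\in T$. The ball is therefore diverted. For any pair $(n,z_\emptyset)$, the fraction of such sets $T$ is at least
$$\frac{(N/2)(N/2-1)}{N(N-1)}=\frac{N-2}{4(N-1)}. \tag{12}$$
Averaging over $\lambda$ completes the proof of (II). Four boxes already give $D=1/6$, three times the three-box value.

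Next we show that the constant in (I) is optimal. Let $m$ be a large prime and $N=m^2$, with $|i\rangle$ again uniform. Label both boxes and outcomes by pairs $(\alpha,\beta)\in\mathbb Z_m^2$. Choose subsets $A,B\subset\mathbb Z_m$ of densities $a,\rho\in(0,1)$ and a permutation $\theta$ of $\mathbb Z_m$. For $j\in\mathbb Z_m$ define
$$U_j=\{(\alpha,\beta):\alpha j+\beta\in A\},\qquad E_j=\{(\alpha,\beta):\alpha\theta(j)+\beta\in B\}.$$

Under the uniform distribution the $U_j$ are pairwise independent, and so are the $E_j$. The vectors
$$x_j=\frac{1_{U_j}-a}{\sqrt{Na(1-a)}},\qquad y_j=\frac{1_{E_j}-\rho}{\sqrt{N\rho(1-\rho)}}$$
thus form two orthonormal families, both orthogonal to $|i\rangle$. Choose an orthogonal matrix $O$ which fixes $|i\rangle$ and sends each $x_j$ to $y_j$. Take $\langle f_z|=\langle z|O$, and let the $j$th observation $T_j$ be the complement of $U_j$.

Since $(1-P_{T_j})|i\rangle=a|i\rangle+\sqrt{a(1-a)}\,x_j$, we obtain
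$$\sum_{z\in E_j}w_{T_j}(0,z)=a\Big[\sqrt{a\rho}+\sqrt{(1-a)(1-\rho)}\Big]^2. \tag{13}$$
In a mimicking network this quantity is at most $\delta_{T_j}+\Pr[n\in U_j,\ z_\emptyset\in E_j]$.

Now take $\theta$ at random. For an outcome $z$ with $\alpha\neq0$, the set $\{j:z\in E_j\}$ is a uniformly random set of size $\rho m$. By Hoeffding's inequality for sampling without replacement [16],
$$\#\{j:n\in U_j,\ z\in E_j\}\le\rho\,\#\{j:n\in U_j\}+m^{2/3},$$
except with probability at most $\exp(-2m^{1/3})$. There are at most $m^4$ pairs $(n,z)$, so one permutation works for all of them.

The destination $z_\emptyset$ has $\alpha=0$ with probability $1/m$, and $\Pr[n\in U_j]=a$. Averaging over $j$ therefore gives
$$D\ge a\Big[\sqrt{a\rho}+\sqrt{(1-a)(1-\rho)}\Big]^2-a\rho-m^{-1/3}-m^{-1}. \tag{14}$$
For $\rho=(1-\sqrt{1-a})/2$ the first two terms combine to $a\sqrt{1-a}$. Letting $m\to\infty$, $a\to2/3$ and $\rho\to(1-3^{-1/2})/2$ completes the proof of (I).

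## 5. A classical model of short range

A disturbance may be frequent and still have short range. Any problem with undetectable observations and $Z$ final outcomes can be reproduced by a network of range $k+1$ with total variation error at most
$$2\sqrt{Z/k} \tag{15}$$
for every observation.

To see this, draw the ball's box and $k$ further boxes $n_1,\dots,n_k$ independently from $p$. For each reading $F=0,1$ form
$$\tilde w(F,z)=\frac1k\sum_{j:\,1_T(n_j)=F}\frac{K(n_j,z)}{p(n_j)}.$$
By Eq. (3) its mean is $w_T(F,z)$. Its variance is at most
$$\frac1k\sum_n\frac{K(n,z)^2}{p(n)}\le\frac1k\sum_n|\langle i|Q_z|n\rangle|^2=\frac{r(z)}k.$$
Hence $\mathbb E\|\tilde w-w_T\|_1\le2\sqrt{Z/k}$.

Send a ball with reading $F$ to $z$ with probability proportional to $\max\{\tilde w(F,z),0\}$, choosing arbitrarily if all these weights vanish. Taking positive parts does not increase the $\ell_1$ error, and rescaling to the correct total mass at most doubles it. Total variation is half the $\ell_1$ distance, so the bound (15) follows.

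The usual paradoxes have a final measurement with two outcomes, success and failure. At any fixed accuracy they need only bounded range, however many boxes are used. A proof of (III) must therefore use many final states.

## 6. Undetectable observations and long-range non-locality

We will encode $L$ signs $b_1,\dots,b_L$ in the choice of the observed boxes. Arrival in the $y$th final state will tie the meter reading exactly to $b_y$. A ball of short range will be unable to learn any of the signs, even one of its own choosing.

Fix $\eta\le1/8$, a power of $1/2$. Let $L$ be a large power of 4 and put $h=\ln L$. Let $M$ be the least power of 2 with $M\ge64Lh/\eta^2$. Asymptotic notation refers to $L\to\infty$ at fixed $\eta$.

### A. The encoding matrix

Let
$$H(t)=(1-\eta)\max\{-1,\min\{1,t/\eta\}\},\qquad \kappa_0=\mathbb E[XH(X)],$$
where $X$ is a sum of $L$ independent random signs divided by $\sqrt L$. Since $tH(t)\ge(1-\eta)(|t|-\eta)$, the central limit theorem gives
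$$\kappa_0\ge(1-\eta)\big(\sqrt{2/\pi}-\eta\big)-o(1). \tag{16}$$
The constant $2/\pi$ comes from rounding Gaussian variables to signs, as it does in Ref. [12].

For an $M\times L$ matrix $G$ of signs and $b\in\{\pm1\}^L$, define
$$W=\frac{\sqrt L}{M}G^\top,\qquad \mu(b)=H(Gb/\sqrt L),\qquad \nu(b)=\kappa_0b-W\mu(b), \tag{17}$$
with $H$ applied to each entry. Write $b^y$ for $b$ with its $y$th sign reversed. Call $b$ *good* if
$$\|\nu(b)\|_\infty\le\frac\eta2,\qquad \|\nu(b)-\nu(b^y)\|_\infty\le\frac8\eta\sqrt{\frac hM}\quad\text{for all }y. \tag{18}$$

For large $L$ there is a matrix $G$ with the following three properties, where $J$ is any set of at most $L/h$ rows.

**(a)** All but a fraction $1/L$ of the vectors $b$ are good.

**(b)** For all $\beta\in\mathbb R^L$,
$$(1-\eta)M|\beta|^2\le\sum_{j\notin J}(G\beta)_j^2\le(1+\eta)M|\beta|^2 .$$

**(c)** For every $e\in\mathbb Z^L$ there is $s\in\mathbb Z^M$, vanishing on $J$, with $G^\top s=2e$ and $\|s\|_\infty\le2\|e\|_1$.

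We show that a uniformly random $G$ has each property with probability $1-o(1)$.

For (a), fix $b$. Symmetry among the independent signs $G_{jy}b_y$ gives $\mathbb E\,W\mu(b)=\kappa_0b$. By Hoeffding's inequality [16], a sum of $M$ independent terms of modulus at most $B$ deviates from its mean by more than $t$ with probability at most $2e^{-t^2/(2MB^2)}$.

For an entry of $W\mu(b)$ we may take $B=\sqrt L/M$. For an entry of $W\mu(b)-W\mu(b^y)$ we may take $B=2/(\eta M)$, since $H$ is $1/\eta$-Lipschitz. Each of the $L+L^2$ scalar conditions in Eq. (18) thus fails with probability at most $2L^{-8}$. Markov's inequality, applied to the fraction of bad vectors, gives (a).

For (b) we use Theorem 5.39 of Ref. [17]. It provides absolute constants $C_0,c_0>0$ such that all singular values of an $M'\times L$ random sign matrix lie within $C_0\sqrt L+t$ of $\sqrt{M'}$, except with probability $2e^{-c_0t^2}$. Take $M'=M-|J|$ and $t=\eta\sqrt M/4$. The failure probability is at most $2e^{-4c_0Lh}$. There are at most $(M+1)^{L/h}=e^{O(L)}$ sets $J$, so (b) follows.

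For (c) we use a subset-sum doubling argument, of the kind used for groups in Ref. [18]. Fix $J$ and reveal the other $M'$ rows one at a time. Let $B_t$ be the set of subset sums of the first $t$ of them. If the next row lies outside $B_t-B_t$, then $|B_{t+1}|=2|B_t|$. Since $|B_t|\le(2M+1)^L$, there can be at most $L\log_2(2M+1)\le M'/4$ such steps.

As long as $B_t-B_t$ contains at most half of $\{\pm1\}^L$, the next step doubles with conditional probability at least $1/2$. Comparison with a binomial variable shows that this situation persists through all $M'$ steps with probability at most $e^{-M'/8}$.

Otherwise some $B_t-B_t$ contains more than half of $\{\pm1\}^L$. For each $y$ it then contains two sign vectors differing only in coordinate $y$. Their difference proves (c) when $e$ is the $y$th coordinate vector, and the general case follows by linearity. A union bound over $J$ finishes the argument.

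### B. The quantum system

Fix such a $G$. Put $\tau=L^{-6}$ and $\tau'=\tau\sqrt L/M$, both powers of $1/2$. Let $\kappa$ be a multiple of $2\tau'$ nearest to $\kappa_0$. Call a pair $u\in[-1,1]^M$, $v\in[-\eta,\eta]^L$ *admissible* if its entries are multiples of $\tau'$ and
$$Wu+v=\kappa b\quad\text{for some }b\in\{\pm1\}^L. \tag{19}$$
Part C shows that such pairs exist.

Take $M+L$ *cells* of $\ell+1$ boxes each, where $2^{1-\ell}=\tau'$. In the state $|i\rangle$, give each of the first $M$ cells probability $(1-\eta)/M$ and each remaining cell probability $\eta/L$. Within a cell, divide the probability in the proportions
$$2^{-1},\ 2^{-2},\ \dots,\ 2^{-\ell},\ 2^{-\ell}.$$

If signs are attached to the boxes of a cell, their weighted average can be any multiple of $\tau'$ in $[-1,1]$. Fix one sign pattern for each such value. Represent an admissible pair by giving cell $j\le M$ the value $u_j$ and cell $M+y$ the value $v_y/\eta$. Let $\hat A$ be the diagonal operator of the resulting signs.

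Let $|C_j\rangle$ be the normalised part of $|i\rangle$ in cell $j$. Then $\langle C_j|\hat A|i\rangle$ is the value of the cell times the square root of its probability. By Eq. (19), the vectors
$$|\phi_y\rangle=\frac1{\sqrt{(1-\eta)M}}\sum_{j\le M}G_{jy}|C_j\rangle+\sqrt\eta\,|C_{M+y}\rangle$$
satisfy
$$\langle\phi_y|\hat A|i\rangle=\kappa b_y/\sqrt L. \tag{20}$$

By (b), their Gram matrix is at most $\Lambda$ times the identity, where $\Lambda=(1+\eta)/(1-\eta)+\eta$. Add $L$ boxes which have zero amplitude in $|i\rangle$ and always carry the sign $+1$. In their span choose vectors $|\chi_y\rangle$ whose Gram matrix is $\Lambda$ times the identity minus that of the $|\phi_y\rangle$. The vectors $(|\phi_y\rangle+|\chi_y\rangle)/\sqrt\Lambda$ are then orthonormal.

Fix one admissible pair as a reference, with sign operator $\hat A^0$ and vector $b^0$. The post-selected states are
$$|f_y\rangle=\hat A^0\big(|\phi_y\rangle+|\chi_y\rangle\big)/\sqrt\Lambda,\qquad y=1,\dots,L.$$
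Their orthogonal complement is a single outcome, rejection. To each admissible pair assign the observation $T$ consisting of the boxes where $\hat A$ and $\hat A^0$ differ. Then $1-2P_T=\hat A^0\hat A$, and Eq. (20) gives
$$\langle f_y|P_T|i\rangle=\frac{\kappa\,(b^0_y-b_y)}{2\sqrt{\Lambda L}},\qquad \langle f_y|(1-P_T)|i\rangle=\frac{\kappa\,(b^0_y+b_y)}{2\sqrt{\Lambda L}}. \tag{21}$$

Exactly one of these amplitudes vanishes, so the reading is certain given $T$ and $y$. Outcome $y$ has probability $\kappa^2/(\Lambda L)$ for every $T$, so all observations are undetectable. By Eq. (16), the post-selection probability $\kappa^2/\Lambda$ exceeds $2/\pi-\epsilon$ for small $\eta$ and large $L$. This proves the first three properties in (III).

### C. A random observation

Choose independently a uniform $b\in\{\pm1\}^L$, a standard Gaussian vector $g\in\mathbb R^M$ and a uniform integer vector $\xi\in[-L^4,L^4]^M$. With $\sigma=\eta/(4\sqrt h)$, put
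$$u^*=\mu(b)+\sigma g,\qquad v^*=\kappa_0b-Wu^*=\nu(b)-\sigma Wg. \tag{22}$$
Let $[u^*]$ and $[v^*]$ be their entrywise roundings to nearest multiples of $2\tau$ and $2\tau'$, respectively. Define
$$u=[u^*]+\tau\xi,\qquad v=\kappa b-Wu. \tag{23}$$

This pair satisfies Eq. (19), and its entries are multiples of $\tau'$. It differs from $(u^*,v^*)$ by $o(1)$ uniformly in every entry. Each entry of $Wg$ has variance $L/M\le1/4$. The Gaussian tail bound therefore gives $\|\sigma g\|_\infty\le\eta/2$ and $\|\sigma Wg\|_\infty\le\eta/4$, except with probability $2(M+L)/L^2$. Together with (a), this shows that $(u,v)$ is admissible with probability $1-o(1)$.

Now take a network of range
$$k\le2^{-15}\eta^6L/h^3 \tag{24}$$
and fix $\lambda$. We can only help the ball by revealing the value of a whole cell whenever it tests one of its boxes. We may thus treat it as a deterministic procedure which adaptively reads $k$ distinct entries of $(u,v)$, extended arbitrarily to inadmissible values.

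By Eq. (21), a destination $y$ with reading $F$ amounts to the guess $b_y=(-1)^Fb^0_y$. The reading is allowed exactly when this guess is correct. We must show that correct guesses are scarcely more likely than wrong ones.

### D. The last digits carry almost no information

The exact relation (19) might reveal $b$ through the last digits of the entries. The noise $\xi$ prevents this. Equations (22) and (23) give
$$v=v'+2\tau'e,\qquad v'=[v^*]-\tau'G^\top\xi, \tag{25}$$
where $2\tau'e=\kappa b-W[u^*]-[v^*]$. The vector $e$ is integral and depends only on $b$ and $g$. Adding the three rounding errors gives $2\|e\|_\infty\le M+2$, so $\|e\|_1\le LM$.

Fix $b$ and $g$, and compare the procedure run on $(u,v)$ with the same procedure run on $(u,v')$. Consider a complete record of queries and answers, and let $J$ be the set of entries of $u$ read in it. Property (c) supplies $s$, vanishing on $J$, with $G^\top s=2e$ and $\|s\|_\infty\le2LM$.

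By Eq. (25), the noise $\xi$ produces this record on $(u,v)$ exactly when $\xi-s$ produces it on $(u,v')$. If $\|\xi\|_\infty\le L^4-2LM$, then $\xi-s$ is an equally probable value of the noise. For every record, therefore,
$$\Pr_{(u,v)}\big[\text{record},\ \|\xi\|_\infty\le L^4-2LM\big]\le\Pr_{(u,v')}[\text{record}].$$
Summing over records, the two distributions differ in total variation by at most
$$\Pr\big[\|\xi\|_\infty>L^4-2LM\big]\le2M^2/L^3=o(1). \tag{26}$$

For fixed $\xi$, each entry of $(u,v')$ is a function of the corresponding entry of $(u^*,v^*)$. It is thus enough to bound deterministic procedures which read $k$ entries of $(u^*,v^*)$.

### E. The Gaussian noise hides every sign

This step adapts the Gaussian mechanism of differential privacy [19] to correlated noise. Rescale the entries to
$$Y=\sigma^{-1}\big(u^*,\,-\sqrt{M/L}\;v^*\big)=m(b)+\big(g,\ G^\top g/\sqrt M\big),$$
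where $m(b)$ is the mean for given $b$.

Let $\alpha\in\mathbb R^M$ be supported on a set $J$ with $|J|\le k$, and let $\beta\in\mathbb R^L$. Property (b), used for $J$ and for the empty set, gives $\sum_{j\in J}(G\beta)_j^2\le2\eta M|\beta|^2$. Treating the rows inside and outside $J$ separately, we get
$$\big|\alpha+G\beta/\sqrt M\big|^2\ge\tfrac12|\alpha|^2-2\eta|\beta|^2+(1-\eta)|\beta|^2\ge\tfrac12\big(|\alpha|^2+|\beta|^2\big).$$
Thus the covariance matrix $\Sigma_S$ of any set $S$ of $k$ entries of $Y$ has all eigenvalues at least $1/2$.

Fix a good $b$ and an index $y$, and put $\Delta=m(b)-m(b^y)$. Equation (18) and the Lipschitz bound on $H$ give $\|\Delta\|_\infty\le32h/(\eta^2\sqrt L)$. By Eq. (24),
$$V_S:=\Delta_S^\top\Sigma_S^{-1}\Delta_S\le2k\|\Delta\|_\infty^2\le V:=\frac{\eta^2}{16h}. \tag{27}$$

Let $S$ now be the set actually read, and define
$$\Xi=\Delta_S^\top\Sigma_S^{-1}\big(Y_S-m(b)_S\big).$$
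Each query is determined by the previous answers. The density of a record is therefore the Gaussian density of $Y_S$ at the recorded values. Shifting the mean by $t\Delta$ multiplies this density by $\exp(t\Xi-t^2V_S/2)$.

This factor has expectation 1, so $\mathbb E\,e^{t\Xi}\le e^{t^2V/2}$ for all real $t$. Chernoff's bound gives
$$\Pr[\Xi>\eta/2]\le e^{-\eta^2/(8V)}=L^{-2}.$$
The shift $t=-1$ replaces $b$ by $b^y$. When $\Xi\le\eta/2$, it multiplies the density by at least $e^{-\eta}$. For any event $E$ determined by the record, we conclude that
$$\Pr\nolimits_b[E]\le e^\eta\,\Pr\nolimits_{b^y}[E]+L^{-2}. \tag{28}$$

Take $E$ to be the event that the procedure chooses $y$ and guesses the value $b_y$. This guess is correct under $b$ and wrong under $b^y$. Sum Eq. (28) over $y$ and average over $b$. Since $b^y$ is also uniform, and bad vectors have probability at most $1/L$,
$$\Pr[\text{correct guess}]\le e^\eta\Pr[\text{wrong guess}]+2/L. \tag{29}$$

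We now average over $\xi$ and $\lambda$, use Eq. (26), and condition on admissibility. On average over the observations, allowed readings are more probable than forbidden ones by at most $e^\eta-1+o(1)$. For small $\eta$ and large $L$, some observation therefore satisfies Eq. (1).

The construction uses $(M+L)(\ell+1)+L=O(Lh^2)$ boxes. Given $N$, choose the largest $L$ which fits and leave the remaining boxes empty. Then $N=O(Lh^2)$ and $\ln N\ge h$. For a sufficiently small $c$, the condition $k\le cN/\ln^5N$ implies Eq. (24). This completes the proof of (III).

## 7. Conclusions and discussion

The non-local perturbation found in Ref. [3] has an exact largest frequency. For undetectable observations, a classical ball may have to be missed and diverted in almost a quarter of all runs, and never in more. For general observations the limit is $2/(3\sqrt3)$. This exceeds the $1/3$ which the gain from blocking one path can certify [10], because the unobserved network must serve all observations at once.

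The perturbation may also have to depend on a nearly linear number of boxes, and this conclusion survives a constant error. In (III) the quantum system gives an allowed reading with probability at least $2/\pi-\epsilon$ and never gives a forbidden one. By Eq. (1), every network of range at most $cN/\ln^5N$ errs by at least $1/\pi-\epsilon$ in total variation for some observation. The proof does not need the reading to reveal a pre-existing position. It uses only that the reading and the destination are determined by $\lambda$ and $k$ tests.

In computational terms, one quantum query returns a pair $(y,b_y)$ with constant probability and never errs, while a classical algorithm needs $\Omega(N/\ln^5N)$ queries to gain a constant advantage. The bounds for Fourier sampling and the associated search problem [12,13] are larger by logarithmic factors, but the quantum solution of that search problem makes errors. For extremal Forrelation, which one query solves exactly, the known bounds are $\tilde\Omega(N^{1/4})$ and, for non-adaptive algorithms, $N^{1/2-o(1)}$ [20]. That is a decision problem with no rejection, and our result does not improve those bounds.

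As in Ref. [3], "non-local" here means that the ball responds to boxes it never visits. No superluminal influence is implied, since empty boxes may carry signals to the place where the paths recombine [21]. Our results quantify what such signals must accomplish.

Three questions remain open. For odd $N$, adding an empty box to the example of Section 4 places the optimum in (II) between $(N-3)/[4(N-2)]$ and $(N-2)/[4(N-1)]$, but we have not found its exact value. We also do not know whether the logarithms in (III) can be removed, or whether its post-selection probability can be raised from $2/\pi$ to 1.
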